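\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\T}{\mathcal T}
\newcommand{\bdy}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\runin}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Edge weights in layered-triangulations of the solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Jaco--Rubinstein classification of the connected
normal surfaces, and of the connected orientable almost normal surfaces, in a
minimal layered-triangulation of the solid torus. It is shown that a connected
normal or orientable octagonal surface meets the thick edge either once or
twice. The classification is read off from this bound. One argument serves for
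normal and octagonal surfaces, and it covers the two exceptional
triangulations. The corresponding result for lens spaces follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

A triangulated knot-manifold can be Dehn filled along any slope by attaching a
solid torus with a minimal layered-triangulation. To use the resulting
triangulation, one has to know how normal and almost normal surfaces can meet
the solid torus. Jaco and Rubinstein found the complete answer
\cite[Theorems 5.3 and 5.7]{JR}. Apart from the meridional disk and certain
nonorientable surfaces, the connected normal surfaces are disks and annuli with
tubes about edges, and the orientable almost normal surfaces are nearly as
simple. This classification is the main theorem of \cite{JR}, in the sense that
the results there on lens spaces, Heegaard splittings and Dehn fillings rest on
it. (The existence of layered-triangulations in every genus is deduced there
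quickly from the connectivity of the flip graph, and is not our subject.) The
classification is still in use; see \cite{RST,dMT}.

The proof in \cite{JR} solves the normal equations in the smallest
triangulations and then follows each kind of surface through a new layer. A
second induction examines each of the three octagons with the various ways of
adding triangles to it, and two exceptional triangulations are worked out
separately. Here we follow only the number of points in which the surface meets
each edge.

Sections 2 and 3 fix notation. In Section 4 we describe the surfaces and prove
that there are no others. Let $h$ be the number of points in which a surface
meets the thick edge. For a while, every level of the layering has two edges
that are met $h$ times. Once this fails, the remaining layers do not change the
surface. Until it fails, the distance of a point from the end of its edge
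gives a quantity that is constant on components. A connected surface therefore
has $h\le 2$, which leaves very little to check. We also prove two points that
are stated without argument in \cite{JR}: that bands cannot assemble a
disconnected surface into an unlisted connected one, and that the nonorientable
surfaces are incompressible. The second has one exception, a punctured Klein
bottle with meridional boundary. Section 5 applies the method to lens spaces.

Pushing surfaces through a layer and attaching bands are ideas of Jaco,
Rubinstein and Sedgwick \cite{JR,JS}; the planar normal surfaces were classified
in \cite{JS}. The closest other work is that of Fominykh and Matveev
\cite{F,MF} (see also \cite{FM}), who describe the normal surfaces in lens
spaces in the dual language of spines. We claim no novelty for the statement in
Section 5. The relation among edge weights in Section 2 is standard. The growth
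argument in Lemma \ref{tail} resembles Conway's climbing lemma \cite{C}, and
also the observation in \cite{JR} that boundary slopes meet the univalent edge
most often. Our nonorientable surfaces come from the canonical
$\mathbb Z_2$--surfaces of \cite{JRT}; their topology goes back to \cite{BW,R}.
None of these results is assumed. We use only basic normal surface theory, as in
\cite[Chapter 3]{M}.

\section{Weights of normal and almost normal surfaces}

Triangulations are given by face pairings, as in \cite{JR0}, and surfaces are
properly embedded. A \emph{normal} surface meets the tetrahedra in normal
triangles and quadrilaterals. An \emph{almost normal} surface has in addition
exactly one exceptional piece. It is \emph{octagonal} if this piece is a normal
octagon, and \emph{tubed} if it consists of two normal disks joined by a tube
that follows a segment of an edge. Normally isotopic surfaces are regarded as
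equal. The \emph{weight} $w(e)$ of an edge $e$ is the number of points in which
the surface meets $e$. We recall three elementary facts.

\runin{Faces.} If the sides of a face have weights $x,y,z$, then the corner
between the first two is cut off by
\begin{equation}\label{face}
(x+y-z)/2
\end{equation}
normal arcs. In particular $x+y+z$ is even and $z\le x+y$.

\runin{Tetrahedra.} Add the weights on each of the three pairs of opposite edges
of a tetrahedron. Up to order, the contributions to these three sums are
\begin{equation}\label{sums}
(1,1,1)\ \text{from a triangle},\quad (0,2,2)\ \text{from a quadrilateral},\quad
(4,2,2)\ \text{from an octagon}.
\end{equation}
The disks in a tetrahedron other than triangles are all of one type. So the sums
reveal that type and the number of such disks, and then \eqref{face} gives the
triangles. Hence a normal or octagonal surface is determined by its weights.

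\runin{Tori.} A system of normal curves in the two-triangle torus consists of
$t\ge0$ vertex-linking circles and $r\ge 0$ parallel straight lines of some
slope $\gamma$, so that
\begin{equation}\label{torus}
w(e)=2t+r\abs{\gamma\cdot e}.
\end{equation}
Indeed, remove vertex-linking circles until some corner has no arcs. One weight
is then the sum of the other two, and every such triple is realized by straight
lines.

\section{Minimal layered-triangulations of a solid torus}

Let $V_0$ be the one-triangle M\"obius band, with vertex $v$, interior edge
$e_1$ and boundary edge $e_2$. The edge $e_1$ is the \emph{thick edge}. Let
$\Sigma_0$ be a two-triangle torus with edges $e_0,e_1,e_2$, folded onto $V_0$
along $e_2$. Thus $e_0$ is a second copy of the thick edge, and always
$w(e_0)=w(e_1)$.

For $i=1,\dots,n$ we form $V_i=V_{i-1}\cup\Delta_i$ by \emph{layering} a
tetrahedron $\Delta_i$ on an edge $o$ of $\Sigma_{i-1}$. Two faces of
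$\Delta_i$, its \emph{bottom}, are glued to the two faces of $\Sigma_{i-1}$ so
that their common edge goes to $o$. The edge of $\Delta_i$ opposite $o$ is a
\emph{new edge} $c=e_{i+2}$. The remaining four edges go, in opposite pairs, to
the other two edges $a,b$ of $\Sigma_{i-1}$, which we call the \emph{sides} of
$\Delta_i$. The other two faces of $\Delta_i$ form the next \emph{level}
$\Sigma_i$, a two-triangle torus with edges $a,b,c$. We write $V=V_n$.

The levels differ by diagonal flips, so each $e_i$ has a well-defined slope on
$\bdy V$. In the terminology of \cite{JR}, the slope of $e_1$ is the
\emph{preferred longitude} and that of $e_0$ is the \emph{exceptional longitude}.
For a surface $F$, the notation $F\cap\Sigma_i$ means the preimage of $F$ in the
torus $\Sigma_i$.

The \emph{minimal layered-triangulations} of the solid torus
\cite[Section 4.2]{JR} are the following.
\begin{itemize}
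\item The \emph{generic} ones: $n\ge1$, $\Delta_1$ is layered on $e_0$, and
$e_{i+2}$ is a side of $\Delta_{i+1}$ for every $i<n$. These extend the
$p/q$--triangulations of the boundary with $0<p<q$.
\item $\T_{1/1}$: $n=2$, $\Delta_1$ is layered on $e_0$ and $\Delta_2$ on $e_3$.
\item $\T_{0/1}$: $n=2$, $\Delta_1$ is layered on $e_2$ and $\Delta_2$ on $e_0$.
\end{itemize}
From now on $V$ carries one of these triangulations.

\runin{Plain layers and bands.} A quadrilateral in $\Delta_i$ missing $o$ and
$c$ is a \emph{band}. We say that $\Delta_i$ is \emph{plain} for $F$ if it
contains no band and no octagon of $F$. In that case each disk of $F$ in
$\Delta_i$ meets the bottom in a single arc, so the layer merely thickens what
lies below it. Thus $F\cap V_i$ deformation retracts to $F\cap V_{i-1}$, and the
curve systems $F\cap\Sigma_i$ and $F\cap\Sigma_{i-1}$ are isotopic. If $V_{i-1}$
is a solid torus, the pairs $(V_i,F\cap V_i)$ and $(V_{i-1},F\cap V_{i-1})$ are
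homeomorphic. A surface in $V_j$, or a system of normal curves and arcs in
$V_0$, has a unique extension to $V$ for which all later layers are plain. This
is its \emph{push through}.

A band meets the bottom in two arcs, and so does an octagon that meets each of
$o$ and $c$ twice. Attaching either lowers the Euler characteristic by one.

\section{Normal and almost normal surfaces in the solid torus}

We begin with the surfaces that will appear. Note that a surface with even
weights separates $V$, and so is orientable.

\medskip\noindent{\bf Examples.}

\runin{A. The meridional disk.} The weights $w(e_1)=1$, $w(e_2)=2$ give a
spanning arc of $V_0$. Its push through $D$ is a disk meeting the loop $e_1$
once, hence a meridional disk. Write $m(e)$ for its weights. It meets each level
in a straight line, so $m(e)$ is the intersection number of the slope of $e$
with the meridian. Call $e$ \emph{even} or \emph{odd} according to the parity of
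$m(e)$. Each face has exactly one even side. The sequence $m(e_1),m(e_2),\dots$
is $1,2,3,1$ for $\T_{1/1}$ and $1,2,0,1$ for $\T_{0/1}$. In a generic
triangulation $m(c)=m(a)+m(b)$ in each layer, so the sequence is strictly
increasing.

\runin{B. Vertex-linking disks and edge-linking annuli, with tubes.} Let
$0\le j\le n$. Call a set $Z$ of edges of $V_j$ \emph{sparse} if no face of
$V_j$ has two of its sides in $Z$; in particular $e_1\notin Z$. The frontier in
$V_j$ of a small regular neighborhood of $v\cup Z$ is then normal, with weight
$0$ on $Z$ and $2$ on the other edges. Let $N(j,Z)$ be its push through.

If $Z$ contains no edge of $\Sigma_j$, then $N(j,Z)$ is the
\emph{vertex-linking disk} with a \emph{tube} about each edge of $Z$. Otherwise
$Z$ contains exactly one edge $e$ of $\Sigma_j$, and $N(j,Z)$ is an
\emph{edge-linking annulus} about $e$ with a tube about each of the other edges
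of $Z$. Its boundary is two curves with the slope of $e$.

\runin{C. Nonorientable surfaces.} Suppose $e_{j+2}$ is even. Give the odd edges
of $V_j$ weight $1$ and the even edges weight $0$. This defines a surface with
one quadrilateral in each tetrahedron, which is a band exactly when the new edge
is even. Let $P_j$ be its push through. It meets the M\"obius band $V_0$ in the
core circle, so it is connected and one-sided. Its boundary is one curve with
the slope of $e_{j+2}$. Counting bands shows that its number of crosscaps is the
number of even edges among $e_2,\dots,e_{j+2}$.

\runin{D. Octagonal annuli, with tubes.} Let $1\le j\le n$, and let $Z$ be a
sparse set of edges of $V_{j-1}$ containing no edge of $\Sigma_{j-1}$. Take the
vertex-linking disk in $V_{j-1}$ with tubes about $Z$. Continue it in $\Delta_j$
by an octagon meeting each of $o$ and $c$ twice, together with a triangle at
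each end of $c$. Let $O(j,Z)$ be the push through. The edges $a,b,c$ have
weights $2,2,4$, so the boundary is two curves with the slope of $o$. Thus
$O(j,Z)$ is an annulus with a tube about each edge of $Z$.

\runin{E. Two further octagonal surfaces in $\T_{0/1}$.} Give $e_1,e_2,e_3,e_4$
the weights $2,4,2,2$ or $2,4,2,0$. In both cases an octagon in $\Delta_1$ joins
two spanning arcs of $V_0$, and the curve on $\Sigma_1$ is the vertex-linking
circle. In the first case $\Delta_2$ is plain, and the surface is a disk with
vertex-linking boundary. In the second $\Delta_2$ contains one band, and the
surface is an annulus with the slope of $e_4$.

\subsection{The weight of the thick edge}

In this subsection $F$ is a normal surface or an orientable octagonal surface in
$V$, not assumed connected, and
\[ h=w(e_0)=w(e_1). \]

\begin{lem}\label{layer}
For each layer $\Delta_i$, one of the following holds.
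\begin{enumerate}
\item $\Delta_i$ is plain, and $w(o)+w(c)=2\max\{w(a),w(b)\}$.
\item $\Delta_i$ contains a band, $w(a)=w(b)$, and $w(o)+w(c)<2w(a)$.
\item $\Delta_i$ contains an octagon, $w(a)=w(b)$, and $w(o)+w(c)=2w(a)+2$.
\end{enumerate}
In particular, a layer whose sides have different weights is plain.
\end{lem}

\begin{proof}
The three sums for $\Delta_i$ are $w(o)+w(c)$, $2w(a)$ and $2w(b)$. By
\eqref{sums}, we only have to exclude an octagon that contributes $4$ to the sum
for a side, say $b$. Such an octagon gives
\[ w(b)=w(a)+1,\qquad w(o)+w(c)=2w(a). \]
Co-orient $F$. The curve systems $F\cap\Sigma_{i-1}$ and $F\cap\Sigma_i$ have
the same algebraic intersection numbers with $a$ and $b$, so they are
homologous. They are nonzero in homology, since one of $w(a),w(b)$ is odd. Hence
they have the same slope $\gamma$. Apply \eqref{torus} to each. From
$w(b)-w(a)=1$ we get $r=1$ for both, and then $w(a)$ gives the same $t$ for
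both. Since $o$ and $c$ represent the classes $a\pm b$,
\[
w(o)+w(c)=4t+2\max\{\abs{\gamma\cdot a},\abs{\gamma\cdot b}\}=2w(b),
\]
a contradiction.
\end{proof}

Call a level \emph{balanced} if at least two of its three edges have weight $h$.
The level $\Sigma_0$ is balanced. Let $k\le n$ be the largest index such that
$\Sigma_0,\dots,\Sigma_k$ are all balanced.

\begin{lem}\label{tail}
Every layer $\Delta_i$ with $i>k$ is plain. If the triangulation is generic,
then for $i>k$ the edge $e_{i+2}$ has greater weight than the other two edges of
$\Sigma_i$.
\end{lem}

\begin{proof}
Suppose $k<n$ and consider $\Delta_{k+1}$. The level below it is balanced and
the level above is not, so we may label its sides so that
$w(o)=w(a)=h\ne w(b)$. Thus it is plain, and $w(c)=2\max\{h,w(b)\}-h$. Since
$w(c)\neq h$, we get $w(c)>w(b)>w(a)$.

Now suppose one edge of a level has greater weight than the other two, and is a
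side $b$ of the next layer. That layer is plain, and
$w(c)=2w(b)-w(o)>w(b)>w(a)$. Induction finishes the generic case.

In the two other cases $n=2$, so it remains to consider $\Delta_2$ when $k=0$.
In $\T_{1/1}$ it has the same sides as $\Delta_1$, and these have different
weights. In $\T_{0/1}$ the level $\Sigma_1$ contains $e_0$ and $e_1$, so
$k\ne0$.
\end{proof}

\begin{lem}\label{depth}
If $F$ is connected, then $h=1$ or $h=2$.
\end{lem}

\begin{proof}
By Lemma \ref{tail}, $F\cap V_k$ is nonempty and connected. Every face of $V_k$
has weights $h,h,x$ for some $x\le 2h$, so $h\neq0$.

If a point of $F$ on an edge of $V_k$ is the $s$th such point from the nearer
end of that edge, define its \emph{depth} to be
\[ \min\{s,\;h+1-s\}. \]
On an edge of weight $h$, counting from the other end gives the same depth.

Take a normal arc in a face with weights $h,h,x$, and suppose it is the $s$th
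arc from the corner it cuts off. Both of its endpoints are then $s$th from that
corner along their edges. If one of them is on the side of weight $x$, then
$s\le x/2$ by \eqref{face}, so the corner is the nearer end of that side. In all
cases both endpoints have depth $\min\{s,h+1-s\}$.

The boundary of each disk of $F$ is a chain of normal arcs, so depth is constant
on $F\cap V_k$. But if $h\ge3$, the first two points on $e_1$ have depths $1$
and $2$.
\end{proof}

\begin{prop}\label{list}
If $F$ is connected, it is one of the surfaces in Examples A--E.
\end{prop}

\begin{proof}
Let $\Delta_j$ be the last layer that is not plain, with $j=0$ if all are plain.
Then $F$ is the push through of the connected set $F\cap V_j$, and $j\le k$. So
each face of $V_j$ has weights $h,h,x$, with $x$ even and $x\le 2h$. As
$h\le2$, every edge of $V_j$ has weight $0$, $h$ or $2h$. Call those of weight
$2h$ \emph{heavy}, and let $Z$ be the set of those of weight $0$. The set $Z$ is
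sparse. A layer of $V_j$ that is not plain has sides of equal weight, which must
be $h$.

\medskip\noindent{\bf Case 1.} \emph{No edge of $V_j$ is heavy.}
There is no octagon, by Lemma \ref{layer}(3). If $h=2$, then $F=N(j,Z)$. If
$h=1$, then $w$ and $m$ agree modulo $2$, since they agree on $e_0,e_1$ and both
have even sum around each face. So $Z$ is the set of even edges of $V_j$. The
edge $e_{j+2}$ is even, because the other two edges of $\Sigma_j$ have weight
$1$. Hence $F=P_j$.

\medskip\noindent{\bf Case 2.} \emph{The only heavy edge of $V_j$ is $e_{j+2}$.}
If $j=0$, then $F\cap V_0$ consists of $h$ spanning arcs, so $h=1$ and $F=D$. If
$j\ge1$, then $\Delta_j$ has $w(c)=2h$ and so contains no band. It therefore
contains the octagon, and $w(o)=2$. Since $o$ is not heavy, $h=2$. All three
edges of $\Sigma_{j-1}$ now have weight $2$, and $F=O(j,Z)$.

\medskip\noindent{\bf Case 3.} \emph{Some $e_{i+2}$ with $i<j$ is heavy.}
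If it were a side of $\Delta_{i+1}$, Lemma \ref{layer} would give $\Sigma_{i+1}$
the weights $h,2h,3h$, which are not balanced. So $\Delta_{i+1}$ is layered on
$e_{i+2}$, and contains no band. This does not happen in a generic
triangulation, and there are just two possibilities.

In $\T_{1/1}$ we would have $i=1$ and $j=2$. Then $w(e_0)+w(e_3)=3h$ puts the
octagon in $\Delta_1$. So $\Delta_2$ is plain, contrary to $j=2$.

In $\T_{0/1}$ we have $i=0$. If $\Delta_1$ were plain, then $w(e_3)=0$ and
$\Delta_2$ would be plain too, contrary to $j>0$. So $\Delta_1$ contains the
octagon, and $w(e_3)=2$. If $h=1$, then $F\cap\Sigma_0$ and $F\cap\Sigma_1$ are
single curves with the different slopes of $e_3$ and $e_2$. But they are
homologous, as in the proof of Lemma \ref{layer}. Hence $h=2$. Lemma \ref{layer}
for $\Delta_2$ now gives $w(e_4)\le2$, and we have Example E.
\end{proof}

\subsection{Normal surfaces}

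\begin{thm}[{\cite[Theorem 5.3]{JR}}]\label{normal}
In a minimal layered-triangulation of the solid torus, the connected normal
surfaces are exactly:
\begin{enumerate}
\item the meridional disk $D$;
\item the vertex-linking disk, with or without tubes;
\item the edge-linking annuli, with or without tubes, each having the slope of
the edge it links;
\item one nonorientable surface $P_j$ for each even edge $e_{j+2}$, having the
slope of that edge.
\end{enumerate}
The surfaces in \textup{(4)} are incompressible, except for $P_1$ in $\T_{0/1}$.
\end{thm}

\begin{proof}
The list is Proposition \ref{list}, so only incompressibility remains. The
surface $P_0$ is a M\"obius band whose core generates $\pi_1(V)$, so it is
incompressible. Any other $P_j$ to be considered lies in a generic
triangulation. Removing plain layers, we may assume $j=n$. Then $\bdy P_n$ meets
each edge of $\bdy V$ at most once.

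Suppose $P_n$ compresses. Compress it and discard the closed component, if there
is one; that component is not a sphere. This leaves a connected surface $G$ with
$\bdy G=\bdy P_n$ and $\chi(G)>\chi(P_n)$. Apply Haken's normalization procedure
to $G$. The steps of that procedure which move the boundary require two points
of the surface on one edge of $\bdy V$, so they never arise. The other steps are
isotopies, compressions and deletions of closed components. None of these lowers
the Euler characteristic of the component containing $\bdy G$. We obtain a
connected normal surface with the same boundary as $P_n$ and larger Euler
characteristic.

This contradicts the list. The surfaces in (2) and (3) have trivial or
disconnected boundary, and $D$ and the $P_i$ with $i<n$ have other slopes,
because $0<m(e_2)<m(e_3)<\cdots$.
\end{proof}

The exception is necessary, although it is not noted in the statement in
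\cite{JR}. The surface $P_1$ in $\T_{0/1}$ is a punctured Klein bottle bounded
by a meridian. Were it incompressible, an innermost circle argument would give a
meridional disk disjoint from it. It would then be properly embedded in a ball,
which is impossible for a nonorientable surface.

\subsection{Almost normal surfaces}

\begin{thm}[{\cite[Theorem 5.7]{JR}}]\label{almost}
Let $F$ be a connected, orientable, almost normal surface in a minimal
layered-triangulation of the solid torus.
\begin{enumerate}
\item If $F$ is octagonal, it is one of the following:
\begin{itemize}
\item an annulus $O(j,Z)$, with or without tubes, having the slope of the edge
on which $\Delta_j$ is layered (possibly the preferred or the exceptional
longitude);
\item in $\T_{0/1}$ only, the disk with vertex-linking boundary or the annulus
with the slope of $e_4$ from Example E.
\end{itemize}
\item If $F$ is tubed, it is obtained by adding an almost normal tube
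\begin{itemize}
\item to a single surface $N(j,Z)$; or
\item between a surface $N(j,Z)$ and a disjoint connected orientable normal
surface; or
\item between two copies of the meridional disk.
\end{itemize}
\end{enumerate}
\end{thm}

In the last item, \cite{JR} omits a tube lying in the product region between the
two disks, as such a surface is by convention not counted as almost normal.

\begin{proof}
Part (1) is Proposition \ref{list}. For (2), compress the almost normal tube.
The result is an orientable normal surface with one or two components, and by
Theorem \ref{normal} each of them is $D$ or some $N(j,Z)$. We need only exclude
a single copy of $D$. Every edge lies in a level, which $D$ meets in a straight
line. So $D$ crosses each edge always in the same direction. A tube along a
segment between consecutive points of $D$ therefore runs from one side of $D$ to
the other, and makes $F$ nonorientable.
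\end{proof}

\section{Normal and almost normal surfaces in lens spaces}

Let $V$ have a generic triangulation, and fold $\Sigma_n$ along an edge
$f\ne e_{n+2}$. This identifies the other two edges of $\Sigma_n$ and produces a
triangulated lens space $L$. These are the minimal layered-triangulations used
in \cite{JR} for all lens spaces other than $S^3$, $\mathbb RP^3$,
$S^2\times S^1$ and $L(3,1)$. We recover the following; compare
\cite[Sections 7 and 8.1]{JR} and \cite{F}.

\begin{cor}
There is no orientable octagonal surface in $L$. A connected normal surface in
$L$ is either the vertex-linking $2$--sphere with tubes about a sparse, possibly
empty, set of edges, or the surface with weight $1$ on the odd edges and $0$ on
the even edges. The latter exists if and only if $f$ is even.
\end{cor}

\begin{proof}
Let $F$ be connected, and normal or orientable octagonal. Its preimage in $V$
gives $e_{n+2}$ the same weight as another edge of $\Sigma_n$. So $k=n$ by Lemma
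\ref{tail}, and $w(e_{n+2})=h$. The fold preserves depth, so the proof of Lemma
\ref{depth} gives $h\in\{1,2\}$. No earlier edge is heavy, by the first step of
Case 3 above. Thus, as in Case 1, there is no octagon, and the weight is $0$ on
a sparse set $Z$ and $h$ elsewhere. If $h=2$, then $F$ is the frontier of a
regular neighborhood of $v\cup Z$. If $h=1$, then $Z$ is the set of even edges.
These last weights are compatible with the fold exactly when $f$ is the even
edge of $\Sigma_n$.
\end{proof}

\end{document}
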